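\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\def\cO{\mathcal{O}}
\def\cF{\mathcal{F}}
\def\cE{\mathcal{E}}
\def\cJ{\mathcal{J}}
\def\bZ{\mathbb{Z}}
\def\bQ{\mathbb{Q}}
\def\fb{\mathfrak{b}}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\title{Log canonical thresholds on polarized abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the base ideal of an ample complete linear system without fixed divisor on a complex abelian variety has log canonical threshold at least $2$. This bound is optimal, and it answers a problem of Pareschi, who showed that the threshold exceeds $1$. We also prove that every effective $\bQ$-divisor in a polarization of type $(d_1,\ldots,d_g)$ has threshold at least $2/d_g$, unless $d_g$ times a principal polarization splits off. This second bound is attained in every type with $d_1<d_g$.
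\end{abstract}

\maketitle

\section{Introduction}

Koll\'ar \cite[Theorem~17.13]{K} proved that a principally polarized complex abelian variety and its theta divisor form a log canonical pair. Ein and Lazarsfeld \cite{EL} extended this to all effective $\bQ$-divisors in the class of the polarization. For a polarized abelian variety $(A,L)$ that is not principal much less is known, both about the members of $|L|$ and about the scheme in which they meet.

Let $\fb\subseteq\cO_A$ be the base ideal of $|L|$. Pareschi \cite{P2} showed that $\lct(\fb)\geq1$, with equality if and only if $|L|$ has a fixed divisor. He did not expect this to be sharp in the absence of a fixed divisor, and he raised the problem of understanding the threshold and the jumping numbers of $\fb$. More recently, Meng and Popa \cite{MP} and Huang and Jiang \cite{HJ}, building on work of Chen \cite{C}, characterized hyperelliptic Jacobians by the dimension of the singular locus of the theta divisor. This implies a conjecture of Debarre: the base scheme of $|L|$ is generically reduced along its components of codimension $2$. That statement controls $\fb$ at the general point of such a component, but not at its special points, nor along smaller components.

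We are thus led to the following:

\medskip
\textbf{Question:} If $|L|$ has no fixed divisor, how small can $\lct(\fb)$ be?
\medskip

A base component of codimension $2$ forces $\lct(\fb)\leq2$. Our main theorem says that nothing worse happens, and it determines all the jumping numbers below $2$.

\begin{theorem}\label{main}
Let $L$ be an ample line bundle on a complex abelian variety $A$, with base ideal $\fb$ and fixed divisor $F$. Then
\[\cJ(\fb^c)=\cO_A(-\lfloor c\rfloor F)\qquad\text{for all rational }0<c<2.\]
In particular, if $F=0$ then $\lct(\fb)\geq2$. If the rational map defined by $|L|$ is generically finite, then $\lct(\fb)>2$.
\end{theorem}

The value $2$ occurs in type $(1,\ldots,1,d)$ for every $d\geq 2$ and every dimension $g\geq3$. It also follows from the theorem that, when $F=0$, a general member of $|L|$ is smooth outside a subset of codimension $4$ in $A$.

Our second result concerns arbitrary divisors. Passing to an isogenous principally polarized variety, the theorem of Ein and Lazarsfeld gives $\lct(A,\Delta)\geq 1/d_g$ for every effective $\bQ$-divisor $\Delta\equiv L$. This value is attained if $(A,L)$ has a factor whose polarization is $d_g$ times a principal one. In all other cases the bound doubles.

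\begin{theorem}\label{alpha}
Let $(A,L)$ be of type $(d_1,\ldots,d_g)$, and assume that it has no factor whose polarization is $d_g$ times a principal polarization. Then every effective $\bQ$-divisor $\Delta\equiv L$ satisfies
\[\lct(A,\Delta)\geq\frac{2}{d_g}.\]
For every type with $d_1<d_g$ there is such a pair $(A,L)$ and a divisor $\Delta$ for which equality holds.
\end{theorem}

For $d_g=2$ this gives log canonicity in degrees as large as $2^{g-1}$. The earlier results of Debarre and Hacon \cite{DH} and of Pareschi \cite{P1} reach stronger conclusions, but for degree $2$, or for degree less than $g$ on a simple abelian variety.

Both theorems follow from Theorem~\ref{rigid}, which concerns ideals invariant under the kernel of the polarization. Its proof rests on an argument of Meng and Popa \cite{MP} for ideals on a principally polarized abelian variety (see also \cite{HJ}). We add the observation that their construction turns a group of translations preserving the ideal into a group preserving a component of the theta divisor. Neither Hodge ideals nor the classification in \cite{C} is needed. Theorem~\ref{main} is proved in Section~\ref{base} and Theorem~\ref{alpha} in Section~\ref{divisors}.

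\section{Preliminaries}

We work over $\mathbb{C}$, and $\equiv$ denotes numerical equivalence.

\subsection{Polarizations}\label{pol}
Write $A=V/\Lambda$, let $\omega$ be the alternating form of $L$, and put
\[\Lambda^\vee=\{v\in V\mid \omega(v,\Lambda)\subseteq\bZ\}.\]
The finite group $K(L)=\{x\in A\mid t_x^*L\cong L\}$ equals $\Lambda^\vee/\Lambda$. If $L$ has type $(d_1,\ldots,d_g)$, then $d_g\Lambda^\vee\subseteq\Lambda$.

A \emph{factor} of $(A,L)$ is a polarized abelian variety $(A',L')$ of positive dimension such that $(A,L)\cong(A',L')\times(A'',L'')$, where $A''=0$ is allowed. Suppose that a non-zero sublattice of $\Lambda$ spans a complex subspace over $\mathbb{R}$ and is unimodular for $\omega$. Then it is an orthogonal direct summand, so it defines a principally polarized factor.

The Decomposition Theorem \cite[Theorem~4.3.1]{BL} states that
\begin{equation}\label{decomp}
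(A,L)\cong(A',\cO(\Theta'))\times(A_0,L_0),
\end{equation}
where the first polarization is principal, $|L_0|$ has no fixed divisor, and either variety may be zero. Thus $|L|$ has a fixed divisor if and only if $(A,L)$ has a principally polarized factor.

The same theorem shows that a principally polarized $(B,\Theta)$ is a product $\prod_i(B_i,\Theta_i)$ with each $\Theta_i$ irreducible. The components of $\Theta$ are the divisors $p_i^{-1}(\Theta_i)$. They have distinct cohomology classes, and the stabilizer of $p_i^{-1}(\Theta_i)$ is $\ker p_i$.

\subsection{Multiplier ideals}
We use the notation of \cite[Chapter~9]{L}. The log canonical threshold of an ideal or of a $\bQ$-divisor is the infimum of the $c>0$ for which the multiplier ideal with coefficient $c$ is non-trivial.

A coherent sheaf $\cF$ on $A$ satisfies $IT_0$ if $H^i(A,\cF\otimes\alpha)=0$ for all $i>0$ and all $\alpha\in\Pic^0(A)$. Let $0<c<2$ be rational. Since $\omega_A$ is trivial and $(2-c)L$ is ample, Nadel's vanishing theorem \cite[Theorem~9.4.8 and Corollary~9.4.15]{L} gives:
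\begin{equation}\label{nadel}
\cJ(\fb^c)\otimes L^2\quad\text{and}\quad\cJ(c\Delta)\otimes L^2\quad\text{satisfy }IT_0.
\end{equation}
Here $\fb$ is the base ideal of $|L|$, and $\Delta\equiv L$ is any effective $\bQ$-divisor.

\section{Ideals invariant under translations}

Let $(B,\Theta)$ be a principally polarized abelian variety of dimension $g$, and let $\theta$ be the class of $\Theta$. Fix an ideal $0\neq J\subsetneq\cO_B$ such that $J\otimes\cO_B(2\Theta)$ satisfies $IT_0$, and let $Z$ be its set of zeros. Define
\[\Sigma=\{a\in B\mid Z\subseteq\Theta+a\}.\]
This set is closed, and $Z-\Sigma\subseteq\Theta$.

The next two lemmas and their proofs are essentially those of \cite{MP}. The second is stated there for irreducible $\Theta$. Since we need reducible theta divisors as well, we give the arguments in full.

\begin{lemma}\label{vanishing}
If $a\notin\Sigma$, then $H^i(B,J\otimes\cO_B(\Theta+a))=0$ for all $i\geq0$.
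\end{lemma}

\begin{proof}
Put $M=\cO_B(\Theta+a)$ and $\cF=J\otimes M$, and let $s$ generate $H^0(B,M)$. Choose $y\in Z$ with $s(y)\neq0$. Let $m:B\times B\to B$ be the addition map.

The sheaves $M\boxtimes M$ and $\cF\boxtimes M$ are flat over $B$ through $m$. Identify a fibre of $m$ with $B$ by the first projection. The two sheaves then restrict to $N$ and $J\otimes N$, for a line bundle $N\equiv2\Theta$. Hence neither has higher direct images under $m$.

We first show that every local section of $\cE=m_*(M\boxtimes M)$ is symmetric. The exchange of the two factors splits $\cE$ as $\cE^+\oplus\cE^-$. For $\alpha\in\Pic^0(B)$ we have $m^*\alpha\cong\alpha\boxtimes\alpha$. So by the K\"unneth formula, the cohomology of $\cE\otimes\alpha$ is one-dimensional and lies in degree $0$. For $\alpha=\cO_B$ it is generated by the symmetric section $s\boxtimes s$. Thus $\cE^-$ satisfies $IT_0$ and $\chi(\cE^-)=0$, so that $\cE^-\otimes\alpha$ has no cohomology for any $\alpha$. The Fourier--Mukai transform is an equivalence \cite{Mu}, and therefore $\cE^-=0$.

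Let $M_y$ be the fibre of $M$ at $y$, regarded as a skyscraper sheaf, and consider the restriction map
\[r:\cF\boxtimes M\longrightarrow\cF\boxtimes M_y.\]
A local section of $m_*(\cF\boxtimes M)\subseteq\cE$ vanishes along $\{y\}\times B$, because $y\in Z$. Being symmetric, it also vanishes along $B\times\{y\}$. Since $\cF\boxtimes M_y$ is a subsheaf of $M\boxtimes M_y$, this means that $m_*r=0$.

Neither the source nor the target of $r$ has higher direct images under $m$, so $r$ induces zero on cohomology. By the K\"unneth formula, the induced map is
\[H^i(B,\cF)\otimes H^0(B,M)\longrightarrow H^i(B,\cF)\otimes M_y.\]
This is an isomorphism, since $s(y)\neq0$. Hence $H^i(B,\cF)=0$.
\end{proof}

\begin{lemma}\label{divisor}
The closed set $Z-\Sigma$ contains an irreducible component of $\Theta$.
\end{lemma}

\begin{proof}
Let $k=\dim Z\leq g-1$, and let $\delta:B\times B\to B$ be the map $\delta(x,a)=x-a$. Consider the complex
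\[G=Rp_{2*}\bigl(p_1^*J\otimes\delta^*\cO_B(\Theta)\bigr)\otimes\cO_B(-\Theta).\]
By Lemma~\ref{vanishing} and base change, $G$ vanishes outside $\Sigma$.

We have $Rp_{2*}\delta^*\cO_B(\Theta)\cong\cO_B$, and the class $\ell=\delta^*\theta-p_1^*\theta-p_2^*\theta$ lies in $H^1(B,\bQ)\otimes H^1(B,\bQ)$. The Grothendieck--Riemann--Roch theorem gives
\[\ch(G)=e^{-\theta}-p_{2*}\bigl(p_1^*\gamma\cdot e^{\ell}\bigr),\qquad\text{where }\gamma=\ch(\cO_B/J)\,e^\theta.\]
The component of degree $2k+2$ of the last term depends only on the component of degree $2(g-k-1)$ of $\gamma$. That component is zero, because $Z$ has codimension $g-k$. Therefore
\[\ch_{k+1}(G)=\frac{(-\theta)^{k+1}}{(k+1)!}.\]
The Chern character of $G$ vanishes in the rational Chow group of $B\setminus\Sigma$. By the localization sequence we can write
\[\theta^{k+1}=\sum_j r_j[T_j],\]
with $r_j\in\bQ$ and with $T_j\subseteq\Sigma$ irreducible of dimension $g-k-1$.

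Let $Y$ be a $k$-dimensional component of $Z$. Since $3\Theta$ is very ample, there is a complete intersection $T$ of $k+1$ members of $|3\Theta|$ with the following property: at some smooth point, its tangent space meets the tangent space of $Y$ at a smooth point only in $0$. Then $\delta_*[Y\times T]$ is the class of a non-zero effective divisor.

As $[T]=3^{k+1}\theta^{k+1}$, we get $\delta_*[Y\times T_j]\neq0$ for some $j$. So $Y-T_j$ is irreducible of dimension $g-1$. It is contained in $Z-\Sigma\subseteq\Theta$, hence it is a component of $\Theta$.
\end{proof}

We can now prove the statement on which the rest of the paper depends.

\begin{theorem}\label{rigid}
Let $(A,L)$ be a polarized abelian variety with no principally polarized factor. Let $I\subseteq\cO_A$ be a non-zero ideal, invariant under translation by $K(L)$, such that $I\otimes L^2$ satisfies $IT_0$. Then $I=\cO_A$.
\end{theorem}

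\begin{proof}
Assume that $I\neq\cO_A$. Choose a lattice $\Lambda_B$ that is unimodular for $\omega$, with $\Lambda\subseteq\Lambda_B\subseteq\Lambda^\vee$. Then $B=V/\Lambda_B$ carries a principal polarization $\Theta$, and the isogeny $f:A\to B$ satisfies $f^*\Theta\equiv L$.

Since $\ker f\subseteq K(L)$, we have $I=f^*J$ for an ideal $0\neq J\subsetneq\cO_B$. This ideal is invariant under the group
\[H=f(K(L))=\Lambda^\vee/\Lambda_B.\]
The sheaf $J\otimes\cO_B(2\Theta)$ is a direct summand of $f_*(I\otimes f^*\cO_B(2\Theta))$, so it satisfies $IT_0$. We may therefore apply Lemma~\ref{divisor} to $J$.

The set $Z$ is $H$-invariant, and hence so is $Z-\Sigma\subseteq\Theta$. Thus $H$ permutes the components of $\Theta$ that are contained in $Z-\Sigma$, and there is at least one of these. Translations preserve cohomology classes, so $H$ preserves each such component.

By Subsection~\ref{pol}, there is then a polarized decomposition $B=B_1\times B_2$ with $B_1\neq0$ and $H\subseteq B_2$. Write $V=V_1\oplus V_2$ and $\Lambda_B=\Lambda_1\oplus\Lambda_2$ for the corresponding orthogonal decompositions. The inclusion $H\subseteq B_2$ says that
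\[\Lambda^\vee\subseteq\Lambda_1\oplus V_2.\]
It follows that $\omega(\Lambda_1,\Lambda^\vee)\subseteq\bZ$, that is, $\Lambda_1\subseteq\Lambda$. But $\Lambda_1$ is unimodular and spans the complex subspace $V_1$. So it defines a principally polarized factor of $(A,L)$, a contradiction.
\end{proof}

\section{Base loci}\label{base}

\subsection{The threshold of the base ideal}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose first that $F=0$, so that $(A,L)$ has no principally polarized factor. The ideal $\fb$ is $K(L)$-invariant, and hence so are its multiplier ideals. By \eqref{nadel} and Theorem~\ref{rigid}, we have $\cJ(\fb^c)=\cO_A$ for $c<2$.

In general we use the decomposition \eqref{decomp}. Then $F=\Theta'\times A_0$, and $\fb$ is the external product of $\cO(-\Theta')$ and the base ideal $\fb_0$ of $|L_0|$. Multiplier ideals commute with external products \cite[Proposition~9.5.22]{L}. We have just shown that $\cJ(\fb_0^c)$ is trivial for $c<2$. Moreover $\cJ(c\Theta')=\cO(-\lfloor c\rfloor\Theta')$, because $(A',\Theta')$ is log canonical \cite{K}. This proves the formula.

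Finally, assume that the map defined by $|L|$ is generically finite. It factors through $A_0$, so $F=0$. Let $\mu:X\to A$ be a log resolution of $\fb$, with $\fb\cdot\cO_X=\cO_X(-R)$. The line bundle $N=\mu^*L\otimes\cO_X(-R)$ is globally generated and big, and
\[\cJ(\fb^2)\otimes L^2\cong\mu_*(\omega_X\otimes N^2).\]
By the Kawamata--Viehweg vanishing theorem and its relative version, this sheaf satisfies $IT_0$. Theorem~\ref{rigid} now gives $\cJ(\fb^2)=\cO_A$, so $\lct(\fb)>2$.
\end{proof}

\subsection{The general member}

\begin{corollary}\label{general}
Assume that $|L|$ has no fixed divisor.
\begin{enumerate}
\item If all members of $|L|$ have multiplicity at least $m$ along a subvariety of codimension $r$, then $m\leq r/2$.
\item The singular locus of a general member of $|L|$ has codimension at least $4$ in $A$.
\item If the map defined by $|L|$ is generically finite, then $\Bs|L|$ has codimension at least $3$, and the singular locus of a general member has codimension at least $5$ in $A$.
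\end{enumerate}
\end{corollary}

\begin{proof}
In the situation of (1) we have $2\leq\lct(\fb)\leq r/m$.

For the other two statements, divide $\Bs|L|$ into finitely many smooth irreducible strata $S$, on each of which the linear map $s\mapsto ds(x)$ on $H^0(A,L)$ has constant rank $\rho$. Let $r$ be the codimension of $S$. The differentials lie in the conormal space of $S$, so $\rho\leq r$.

Near a point of $S$, choose local equations $z_1,\ldots,z_r$ of $S$ such that $z_1,\ldots,z_\rho$ come from sections of $L$. Since the rank is constant, we have
\[\fb\subseteq(z_1,\ldots,z_\rho)+(z_{\rho+1},\ldots,z_r)^2.\]
The ideal on the right has threshold $\rho+(r-\rho)/2$, and so
\begin{equation}\label{rrho}
r+\rho\geq2\lct(\fb)\geq4.
\end{equation}

Being singular at a given point of $S$ imposes $\rho$ linear conditions on $|L|$. Hence the singular points in $S$ of a general member form a set of dimension at most $g-r-\rho$. By Bertini's theorem there are no singular points outside $\Bs|L|$, and (2) follows.

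In case (3) the last inequality in \eqref{rrho} is strict. Thus $r+\rho\geq5$, and in particular $r\geq3$.
\end{proof}

\begin{rem}
For $r=2$, inequality \eqref{rrho} forces $\rho=2$. This gives a direct proof of the generic reducedness in codimension $2$ established in \cite{MP,HJ}.
\end{rem}

\subsection{Examples attaining the bounds}
Let $\pi:C\to E$ be a double covering of an elliptic curve by a curve of genus $g\geq3$. Identify $JC$ with $\Pic^{g-1}(C)$, so that $\Theta=W_{g-1}(C)$. The subvariety
\[S=\{\cO_C(\pi^*p+D)\mid p\in E,\ D\in C^{(g-3)}\}\subseteq\Theta\]
is invariant under the elliptic curve $\pi^*JE$. It has dimension $g-2$, because the span of $g-3$ general points of the canonical curve misses the point defined by the tangent direction of $\pi^*JE$.

Choose a cyclic subgroup $H\subset\pi^*JE$ of order $d\geq2$. Let $f:A\to JC$ be the cyclic isogeny with
\[f_*\cO_A\cong\bigoplus_{h\in H}\cO_{JC}\bigl((\Theta+h)-\Theta\bigr).\]
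Then $L=f^*\cO_{JC}(\Theta)$ has type $(1,\ldots,1,d)$, and
\[\Bs|L|=f^{-1}\Bigl(\bigcap_{h\in H}(\Theta+h)\Bigr).\]
This set contains $f^{-1}(S)$. It contains no divisor, since $\Theta$ is irreducible with trivial stabilizer. Therefore $\lct(\fb)=2$.

Next, take a product of $k$ simple abelian surfaces with polarizations of type $(1,2)$. Each factor has four base points, so all members of the product system have multiplicity at least $k$ at certain points. This shows that part (1) of Corollary~\ref{general} is sharp, and the case $k=2$ shows that part (2) is sharp.

\section{Arbitrary divisors}\label{divisors}

Throughout this section we write $e=d_g$.

\begin{proposition}\label{lower}
If $(A,L)$ has no factor whose polarization is $e$ times a principal one, then $\lct(A,\Delta)\geq2/e$ for every effective $\bQ$-divisor $\Delta\equiv L$.
\end{proposition}

\begin{proof}
Put $\widetilde\Lambda=e\Lambda^\vee\subseteq\Lambda$ and $\widetilde\omega=\omega/e$. The dual of $\widetilde\Lambda$ with respect to $\widetilde\omega$ is $\Lambda$. In particular $\widetilde\omega$ is integral on $\widetilde\Lambda$, and it defines a polarization $\widetilde L$ on $\widetilde A=V/\widetilde\Lambda$. The isogeny $\psi:\widetilde A\to A$ satisfies
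\[\ker\psi=K(\widetilde L)\qquad\text{and}\qquad\psi^*L\equiv e\widetilde L.\]

Suppose that $(\widetilde A,\widetilde L)$ has a principally polarized factor. Its lattice is an orthogonal summand of $\widetilde\Lambda$, unimodular for $\widetilde\omega$. Taking duals, it is also an orthogonal summand of $\Lambda$. This gives a factor of $(A,L)$ whose polarization is $e$ times a principal one, contrary to the hypothesis.

The $\bQ$-divisor $\widetilde\Delta=\frac1e\psi^*\Delta$ is $K(\widetilde L)$-invariant, and $\widetilde\Delta\equiv\widetilde L$. By \eqref{nadel} and Theorem~\ref{rigid}, the ideal $\cJ(c\widetilde\Delta)$ is trivial for all rational $c<2$. Since $\psi$ is \'etale, we conclude that $\lct(A,\Delta)\geq2/e$.
\end{proof}

The following construction completes the proof of Theorem~\ref{alpha}.

\begin{proposition}
For every type with $d_1<e$ there is an indecomposable $(A,L)$ of this type, and an effective $\bQ$-divisor $\Delta\equiv L$, such that $\lct(A,\Delta)=2/e$.
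\end{proposition}

\begin{proof}
Note that $g\geq2$. Let $V$ be a real vector space with basis $a_1,b_1,\ldots,a_g,b_g$. Give it the alternating form with $\omega(a_i,b_i)=1/d_i$, all other pairs of distinct basis vectors being orthogonal. Let $\Lambda$ be generated by the vectors $d_ia_i$ and $d_ib_i$. It has the required type, and $\Lambda^\vee$ is generated by the $a_i$ and $b_i$. Put
\[u=a_g,\qquad v=2b_g+b_1,\qquad\text{so that}\quad\omega(u,v)=\frac2e.\]
Let $V_1$ be the plane spanned by $u$ and $v$, and let $V_2$ be its orthogonal complement. Then $\Lambda^\vee\cap V_1=\bZ u+\bZ v$, and this is a direct summand of $\Lambda^\vee$.

Choose very general complex structures on $V_1$ and $V_2$ for which $\omega$ is a polarization. The images $A_1$ and $A_2$ of these spaces in $A=V/\Lambda$ are simple and not isogenous. Hence they are the only non-zero proper abelian subvarieties of $A$.

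If $(A,L)$ were the polarized product of $A_1$ and $A_2$, we would have $\omega(u,\Lambda^\vee)=\frac2e\bZ$. This is false, because $\omega(u,b_g)=1/e$. So $(A,L)$ is indecomposable. As $d_1<e$, Proposition~\ref{lower} applies to it.

The restriction map $\Lambda=\Hom(\Lambda^\vee,\bZ)\to\Hom(\bZ u+\bZ v,\bZ)$ is surjective. Thus the projection of $\Lambda$ to $V_1$ is the dual lattice $\frac e2(\bZ u+\bZ v)$, on which $\omega$ has Pfaffian $e/2$. This projection is the lattice of the elliptic curve $A/A_2$. It follows that the class of the divisor $A_2$ is $\frac2e$ times the pullback of $\omega|_{V_1}$.

Consequently, the class of $L-\frac e2A_2$ is the pullback of $\omega|_{V_2}$, which is an ample rational class on $A/A_1$. We may therefore take $\Delta=\frac e2A_2+\Delta'$ with $\Delta'$ effective. Then $\lct(A,\Delta)\leq2/e$, and Proposition~\ref{lower} gives equality.
\end{proof}

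\begin{corollary}
Let $(A,L)$ be of type $(1,\ldots,1,2,\ldots,2)$, with no factor whose polarization is twice a principal one. For every $m\geq1$ and every $D\in|mL|$, the pair $(A,\frac1mD)$ is log canonical. In particular, $\mult_xD\leq mg$ for all $x\in A$.
\end{corollary}

\begin{proof}
If $d_g=2$, this is Proposition~\ref{lower}. If $d_g=1$, it is the theorem of Ein and Lazarsfeld \cite{EL}.
\end{proof}

\begin{rem}
We have not classified the cases of equality in Theorems~\ref{main} and \ref{alpha}. Our argument also gives no information on the jumping numbers of $\fb$ that are larger than $2$, since Lemma~\ref{vanishing} uses vanishing for exactly twice the polarization.
\end{rem}

\begin{thebibliography}{Muk81}

\bibitem[BL04]{BL}
C.~Birkenhake and H.~Lange.
\newblock {\em Complex abelian varieties}, second edition.
\newblock Grundlehren Math. Wiss. 302, Springer, 2004.

\bibitem[Che26]{C}
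Y.~Chen.
\newblock Generic vanishing subschemes of codimension three, 2026.
\newblock arXiv:2609.15391.

\bibitem[DH07]{DH}
O.~Debarre and C.~D. Hacon.
\newblock Singularities of divisors of low degree on abelian varieties.
\newblock {\em Manuscripta Math.}, 122:217--228, 2007.

\bibitem[EL97]{EL}
L.~Ein and R.~Lazarsfeld.
\newblock Singularities of theta divisors and the birational geometry of irregular varieties.
\newblock {\em J. Amer. Math. Soc.}, 10:243--258, 1997.

\bibitem[HJ26]{HJ}
S.~Huang and Z.~Jiang.
\newblock GV-subschemes and hyperelliptic Jacobians, 2026.
\newblock arXiv:2611.15799.

\bibitem[Kol95]{K}
J.~Koll\'ar.
\newblock {\em Shafarevich maps and automorphic forms}.
\newblock Princeton University Press, 1995.

\bibitem[Laz04]{L}
R.~Lazarsfeld.
\newblock {\em Positivity in algebraic geometry II}.
\newblock Ergeb. Math. Grenzgeb. 49, Springer, 2004.

\bibitem[MP26]{MP}
F.~Meng and M.~Popa.
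\newblock Generic vanishing and singularities of theta divisors, 2026.
\newblock arXiv:2611.24361.

\bibitem[Muk81]{Mu}
S.~Mukai.
\newblock Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves.
\newblock {\em Nagoya Math. J.}, 81:153--175, 1981.

\bibitem[Par18]{P1}
G.~Pareschi.
\newblock Singularities of divisors of low degree on simple abelian varieties, 2018.
\newblock arXiv:1812.06438.

\bibitem[Par25]{P2}
G.~Pareschi.
\newblock Singularities of base loci on abelian varieties, 2025.
\newblock arXiv:2512.18919.

\end{thebibliography}
\end{document}
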